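\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hla}{\hat{\lambda}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\hnu}{\hat{\nu}}
\newcommand{\hsi}{\hat{\sigma}}

\begin{document}

\title{Noncommutative Schur polynomials and the WZNW fusion ring from a cyclic determinant}
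\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transfer matrices of the phase model and of the crystal limit of the
$U_q\widehat{\mathfrak{sl}}(2)$-vertex model generate the elementary and the complete
symmetric polynomials in the affine plactic algebra. It is known that they commute, that
they obey Baxter's TQ-equation, and that the associated noncommutative Schur polynomials
are the fusion matrices of the $\widehat{\mathfrak{sl}}(n)_k$-WZNW model. We derive all
three statements by expanding two $n\times n$ determinants along their rows. The expansions
turn both transfer matrices into multiplication operators in a commutative ring, and the
Verlinde formula follows by evaluating at roots of unity. The proof needs no Yang-Baxter
equation, no Bethe ansatz and no representation theory of quantum groups.\bigskip\\
PACS numbers: 02.30.Ik, 05.50.+q, 11.25.Hf, 02.10.Ox
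\end{abstract}

\section{Introduction}

The conserved quantities of a solvable lattice model often form a ring of independent
interest. A clean instance is the phase model of Bogoliubov, Izergin and Kitanine
\cite{BIK}, which describes $k$ particles hopping on a circle with $n$ sites. Its transfer
matrix $T$ generates elementary symmetric polynomials in the noncommuting hopping
operators. Korff and Stroppel \cite{KS} proved that the corresponding Schur polynomials
are the fusion matrices of the $\widehat{\mathfrak{sl}}(n)_k$ Wess-Zumino-Novikov-Witten
(WZNW) model. Korff \cite{K} then found the generating function $Q$ of the
\emph{complete} symmetric polynomials as the transfer matrix of a vertex model of infinite
spin. He showed that $T$ and $Q$ satisfy a crystal limit of Baxter's TQ-equation
\cite{Baxter}, and arrived in this way at a description of the fusion ring in terms of $Q$
\cite[Thm 5.2]{K}.\smallskip

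The proof in \cite{K} has two parts. Commutativity and the TQ-equation come from three
relations of Yang-Baxter type and from the kernel of a singular intertwiner. The link with
the Verlinde formula is taken from \cite{KS}, where a basis of Bethe vectors is constructed
and compared with the modular $\cS$-matrix. The shortest alternative we know is due to
Andersen and Stroppel \cite{AS}. They recognise the coefficients of $T$ as the operators of
tensoring with the fundamental tilting modules of a quantum group at a root of unity, and
conclude by induction on the weight. This rests on the fusion rule of Andersen and
Paradowski \cite{AP}. The agreement of that rule with the Verlinde formula is a further
input, and $Q$ is not treated.\smallskip

In this article we replace both parts by one calculation, Proposition \ref{main}. We attach
to each state an alternant in commuting variables $x_1,\dots,x_n$ with a common
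$(n+k)^{\text{th}}$ power $t$, and find that
\[
T(u)\ \text{ multiplies by }\ \prod_{j=1}^n(1+ux_j),\qquad
Q(u)\ \text{ multiplies by }\ \frac{1-tu^{n+k}}{\prod_{j=1}^n(1-ux_j)}\;.
\]
Commutativity and the TQ-equation can be read off from these formulae. The fusion theorem
is then the statement that an entry of the $\cS$-matrix is a value of an alternant. For
this theorem we quote only the classical Jacobi-Trudi identity and the orthogonality of the
characters of a finite abelian group.\smallskip

The theorems are those of \cite{K,KS}, and the tools we use have a long history. Pieri
rules for the fusion ring go back to Gepner \cite{Gepner} and to Goodman and Wenzl
\cite{GW}. In particular, our formula for $T$ is the well-known Pieri rule for Schur
polynomials at roots of unity; see \cite[Section 1]{DEZ} for further references. Alternants
modulo a relation $x^{N}=\text{const}$ are the exterior power model of the quantum
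cohomology of Grassmannians, as in Gatto \cite{Gatto}, Korff and Palazzo \cite{KP} and
Korff and Vasilev \cite{KV}. In that setting a counterpart of the TQ-equation appears in
the work of Postnikov \cite{Postnikov}. Summing a geometric series in each row of an
alternant is the classical way to obtain interlacing conditions. Our contribution is to
apply this last device directly to $Q$. Periodicity then links the first row to the last,
and the one additional term that survives is the second term of the TQ-equation. No fusion
rule has to be known in advance.\smallskip

Section 2 recalls the two models and rewrites their transfer matrices in terms of
partitions. Section 3 contains the determinant calculation and the TQ-equation. The fusion
theorem is proved in Section 4. The unitarity of the $\cS$-matrix is classical, but we
include a proof in the appendix so that the argument is complete.

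\section{The state space and the transfer matrices}

We begin with the definitions, in the notation of \cite{K,KS}. Throughout, $n\geq2$ and
$k\geq0$ are integers and $\kappa=n+k$. We write $|\alpha|$ for the sum of the coordinates
of a vector $\alpha$.

\subsection{Definition of the two vertex models}

Let $\cH=\bigoplus_{k\geq0}\cH_k$, where $\cH_k$ has an orthonormal basis
$|\boldsymbol{m}\rangle$ labelled by the $\boldsymbol{m}\in\Z_{\geq0}^n$ with
$|\boldsymbol{m}|=k$. Sites are numbered modulo $n$. The operator $\varphi_i^*$ raises
$m_i$ by one. The operator $\varphi_i$ lowers $m_i$ by one, and gives zero if $m_i=0$. The
affine plactic generators $\A=\{a_0,\dots,a_{n-1}\}$ act by
\[
a_i=\varphi_{i+1}^*\varphi_i\quad(1\leq i<n),\qquad a_0=z\,\varphi_1^*\varphi_n,
\]
where $z$ is an indeterminate. We extend scalars to $\C[z^{\pm1}]$.

In the crystal limit of the $U_q\widehat{\mathfrak{sl}}(2)$-model, a vertex with horizontal
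labels $a,c\geq0$ and vertical labels $b,d\geq0$ has weight $u^a$ if $d=a+b-c$ and
$b\geq c$, and weight zero otherwise. For fixed $a,c$ it therefore acts on site $i$ as
$u^a(\varphi_i^*)^a\varphi_i^c$. The Lax matrix of the phase model, in the convention of
\cite{KS}, is
\[
L_i(u)=\begin{pmatrix}1&u\varphi_i^*\\ \varphi_i&u\end{pmatrix}
=\bigl(u^a\varphi_i^c(\varphi_i^*)^a\bigr)_{c,a=0,1}\;.
\]
Taking the trace along a row, twisted by $z$, means summing over the horizontal labels
$\eps=(\eps_0,\dots,\eps_{n-1})$ with $\eps_n=\eps_0$.

\begin{definition}
The transfer matrices of the two models and their coefficients are
\begin{align}
Q(u)&=\sum_{\eps\in\Z_{\geq0}^n}z^{\eps_0}u^{|\eps|}
\prod_{i=1}^n(\varphi_i^*)^{\eps_{i-1}}\varphi_i^{\eps_i}
=\sum_{r\geq0}u^rh_r(\A),\label{Q}\\
T(u)&=\sum_{\eps\in\{0,1\}^n}z^{\eps_0}u^{|\eps|}
\prod_{i=1}^n\varphi_i^{\eps_i}(\varphi_i^*)^{\eps_{i-1}}
=\sum_{r\geq0}u^re_r(\A).\label{T}
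\end{align}
We set $h_r(\A)=e_r(\A)=0$ for $r<0$.
\end{definition}

Since $a_i^{\eps_i}=(\varphi_{i+1}^*)^{\eps_i}\varphi_i^{\eps_i}$ for $1\leq i<n$, grouping
neighbouring factors gives
\begin{align*}
h_r(\A)&=\sum_{\eps\in\Z_{\geq0}^n,\ |\eps|=r}z^{\eps_0}(\varphi_1^*)^{\eps_0}
a_1^{\eps_1}\cdots a_{n-1}^{\eps_{n-1}}\varphi_n^{\eps_0},\\
e_r(\A)&=\sum_{\eps\in\{0,1\}^n,\ |\eps|=r}z^{\eps_0}\varphi_n^{\eps_0}
a_{n-1}^{\eps_{n-1}}\cdots a_1^{\eps_1}(\varphi_1^*)^{\eps_0}.
\end{align*}
These are the noncommutative complete and elementary symmetric polynomials of
\cite[Section 4]{K}. They preserve $\cH_k[z^{\pm1}]$. A summand of (\ref{Q}) kills
$|\boldsymbol{m}\rangle$ unless $\eps_i\leq m_i$ for all $i$, and
$\varphi_i\varphi_i^*=1$. Hence
\begin{equation}\label{degrees}
h_r(\A)\,\cH_k=0\quad(r>k),\qquad e_r(\A)=0\quad(r>n),\qquad e_n(\A)=z\;.
\end{equation}

\subsection{The action on partitions}

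For $\lambda\in\Z^n$ we always put $\lambda_0=\lambda_n+k$. Let
\[
\Lambda_k=\{\lambda\in\Z^n:\lambda_0\geq\lambda_1\geq\dots\geq\lambda_n\},\qquad
m_i(\lambda)=\lambda_i-\lambda_{i+1}\quad(0\leq i<n).
\]
A vector $\lambda\in\Lambda_k$ is determined by $\boldsymbol{m}(\lambda)$ together with the
arbitrary integer $\lambda_1$. So the vectors
\begin{equation}\label{ket}
|\lambda\rangle=z^{\lambda_1-k}\,|\boldsymbol{m}(\lambda)\rangle,\qquad\lambda\in\Lambda_k,
\end{equation}
form a $\C$-basis of $\cH_k[z^{\pm1}]$, on which $z$ acts by adding $(1,\dots,1)$ to
$\lambda$. The original basis of $\cH_k$ corresponds to the subset
$P_k^+=\{\hla\in\Lambda_k:\hla_1=k\}$. Its elements are partitions, and $\hla$ has $m_i$
columns of height $i$ for $1\leq i\leq n$.

\begin{lemma}\label{strips}
For $\lambda\in\Lambda_k$ we have
\[
T(u)|\lambda\rangle=\sum_{\substack{\nu\in\Lambda_k\\ \nu-\lambda\in\{0,1\}^n}}
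u^{|\nu|-|\lambda|}|\nu\rangle,\qquad
Q(u)|\lambda\rangle=\sum_{\substack{\lambda_i\leq\nu_i\leq\lambda_{i-1}\\ i=1,\dots,n}}
u^{|\nu|-|\lambda|}|\nu\rangle\;.
\]
\end{lemma}

\begin{proof}
Given $\eps$, put $\nu_i=\lambda_i+\eps_{i-1}$. Then
$m_i(\nu)=m_i(\lambda)+\eps_{i-1}-\eps_i$ and $\nu_1=\lambda_1+\eps_0$. So the summand
labelled $\eps$ in (\ref{Q}) or (\ref{T}) maps $|\lambda\rangle$ to $u^{|\eps|}|\nu\rangle$
or to zero. In (\ref{T}) it survives exactly when all $m_i(\nu)\geq0$. In (\ref{Q}) it
survives exactly when all $\eps_i\leq m_i(\lambda)$, that is, when
$\nu_{i+1}\leq\lambda_i$ for $0\leq i<n$.
\end{proof}

\section{Noncommutative symmetric polynomials}

We now embed the state space in a commutative ring and compute what the two transfer
matrices become there.

\subsection{States as alternants}

Let $\Gamma=\{\gamma\in\Z^n:|\gamma|=0\}$ and $\delta=(n-1,\dots,1,0)$. Consider the group
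algebra of $\Z^n/\kappa\Gamma$,
\[
\B=\C[x_1^{\pm1},\dots,x_n^{\pm1}]\big/\langle x_i^\kappa-x_j^\kappa:1\leq i,j\leq n\rangle,
\qquad t=x_1^\kappa=\dots=x_n^\kappa\in\B\;.
\]
For $\lambda\in\Z^n$ we define the alternant
\[
\Delta_\lambda=\det\bigl(x_j^{\lambda_i+n-i}\bigr)_{1\leq i,j\leq n}
=\sum_{w\in S_n}(-1)^{\ell(w)}x^{w(\lambda+\delta)}\;.
\]

The \emph{alcove} is the set of $p\in\R^n$ with $p_1>\dots>p_n>p_1-\kappa$. Its vectors
have distinct coordinates modulo $\kappa$, and its integer points are the $\lambda+\delta$
with $\lambda\in\Lambda_k$. We need the standard fact that it is a fundamental domain.

\begin{lemma}\label{alcove}
If the coordinates of $p\in\R^n$ are distinct modulo $\kappa$, there is exactly one pair
$(w,\gamma)\in S_n\times\Gamma$ for which $wp+\kappa\gamma$ lies in the alcove.
\end{lemma}

\begin{proof}
List $\bigcup_j(p_j+\kappa\Z)$ as a decreasing sequence $(q_s)_{s\in\Z}$, so that
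$q_{s+n}=q_s-\kappa$. The vectors in the alcove with the same set of residues as $p$ are
the blocks $(q_{s+1},\dots,q_{s+n})$. The sum of a block is congruent to $|p|$ modulo
$\kappa$ and drops by $\kappa$ when $s$ increases by one. Hence exactly one block has sum
$|p|$. Its residues determine $w$, and then $\gamma$.
\end{proof}

By the lemma, the monomials $x^{w(\lambda+\delta)}$ with $w\in S_n$ and
$\lambda\in\Lambda_k$ are distinct elements of the group basis of $\B$. The $\C$-linear map
\begin{equation}\label{Psi}
\Psi:\cH_k[z^{\pm1}]\to\B,\qquad|\lambda\rangle\mapsto\Delta_\lambda,
\end{equation}
is therefore \emph{injective}. It turns multiplication by $z$ into multiplication by
$x_1\cdots x_n$.

\subsection{The cyclic determinant}

The next proposition is the only calculation the proof requires.

\begin{proposition}\label{main}
Let $E(u)=\prod_{j=1}^n(1+ux_j)$. On $\cH_k[z^{\pm1}]$ we have
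\begin{equation}\label{mainid}
\Psi\,T(u)=E(u)\,\Psi\qquad\text{and}\qquad E(-u)\,\Psi\,Q(u)=(1-tu^\kappa)\,\Psi\;.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\lambda\in\Lambda_k$ and put $l_i=\lambda_i+n-i$ for $0\leq i\leq n$, so that
$l_0=l_n+\kappa$. Write $X^p$ for the row $(x_1^p,\dots,x_n^p)$. Then
$X^{p+\kappa}=tX^p$, and $\Delta_\lambda$ has the rows $X^{l_1},\dots,X^{l_n}$. We number
the rows of a determinant modulo $n$.

Multiply the $j^{\text{th}}$ column of $\Delta_\lambda$ by $1+ux_j$ for each $j$, and
expand by linearity in the rows:
\[
E(u)\Delta_\lambda=\det\bigl(X^{l_i}+uX^{l_i+1}\bigr)_{i=1}^n
=\sum_{\nu-\lambda\in\{0,1\}^n}u^{|\nu|-|\lambda|}\Delta_\nu\;.
\]
If $\nu\notin\Lambda_k$, then $\nu_i=\nu_{i-1}+1$ for some $1\leq i\leq n$. Row $i$ of
$\Delta_\nu$ then equals row $i-1$ if $i>1$, and $t$ times row $n$ if $i=1$. Thus
$\Delta_\nu=0$, and by Lemma \ref{strips} the remaining terms add up to
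$\Psi T(u)|\lambda\rangle$.

In the formula for $Q$ in Lemma \ref{strips} the $\nu_i$ vary independently, so the sum can
be taken inside the rows:
\[
\Psi Q(u)|\lambda\rangle=\det\Bigl(\sum_{l_i\leq p<l_{i-1}}u^{p-l_i}X^p\Bigr)_{i=1}^n\;.
\]
When the $j^{\text{th}}$ column is multiplied by $1-ux_j$, the geometric sums telescope:
\[
E(-u)\,\Psi Q(u)|\lambda\rangle
=\det\bigl(X^{l_i}-u^{l_{i-1}-l_i}X^{l_{i-1}}\bigr)_{i=1}^n\;.
\]
Expand again by linearity in the rows. If row $i$ takes its second term while row $i-1$
takes its first, these two rows are proportional; for $i=1$ this is the relation
$X^{l_0}=tX^{l_n}$. Going round the circle, we see that all rows must make the same choice.
The first choice gives $\Delta_\lambda$. The second gives
\[
(-1)^nu^{l_0-l_n}\det\bigl(tX^{l_n},X^{l_1},\dots,X^{l_{n-1}}\bigr)
=-tu^\kappa\Delta_\lambda,
\]
because an $n$-cycle has sign $(-1)^{n-1}$.
\end{proof}

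Let $e_r(x)$ and $h_r(x)$ be the ordinary symmetric polynomials, taken to be zero for
$r<0$. The series $E(-u)$ has the inverse $\sum_rh_r(x)u^r$ in $\B[[u]]$, so (\ref{mainid})
reads
\begin{equation}\label{eh}
\Psi\,e_r(\A)=e_r(x)\,\Psi,\qquad
\Psi\,h_r(\A)=\bigl(h_r(x)-t\,h_{r-\kappa}(x)\bigr)\,\Psi\;.
\end{equation}

\begin{corollary}[Integrability]\label{commute}
The operators $e_r(\A)$ and $h_{r'}(\A)$, $r,r'\geq0$, all commute with each other.
\end{corollary}

\begin{proof}
Use (\ref{eh}), the commutativity of $\B$ and the injectivity of $\Psi$.
\end{proof}

\begin{corollary}[TQ-equation]\label{TQ}
Let $\pi_k$ be the projector onto $\cH_k$ and $K=\sum_kk\pi_k$. Then
\begin{align*}
T(-u)Q(u)&=1+z(-u)^n\sum_{k\geq0}u^kh_k(\A)\pi_k\\
&=\bigl[Q(uq)+z(-u)^nq^KQ(uq^{-1})\bigr]_{q=0}\;.
\end{align*}
\end{corollary}

\begin{proof}
On $\cH_k[z^{\pm1}]$ we have $\Psi\,T(-u)Q(u)=(1-tu^\kappa)\Psi$ by (\ref{mainid}). As
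$\Psi$ is injective, $T(-u)Q(u)-1$ contains only the power $u^{n+k}$. By (\ref{degrees})
its coefficient is $(-1)^nz\,h_k(\A)$. The second line restates the first, since $Q$ has
degree at most $k$ on $\cH_k$.
\end{proof}

\begin{example}
\textup{Let $n=3$ and $k=1$. On $\cH_1$ the operator $Y=a_0+a_1+a_2$ moves the particle by
one site, and $Y^3=z$. We have $Q(u)=1+uY$ and $T(u)=1+uY+u^2Y^2+u^3Y^3$. Hence
$T(-u)Q(u)=1-u^4Y^4=1-zu^4h_1(\A)$.}
\end{example}

\begin{corollary}[Jacobi-Trudi formulae]\label{JT}
For a partition $\lambda$ with at most $n$ parts, define the noncommutative Schur
polynomial
\[
s_\lambda(\A)=\det\bigl[h_{\lambda_i-i+j}(\A)\bigr]_{1\leq i,j\leq n}\;.
\]
If $\lambda_1\leq k$, then on $\cH_k[z^{\pm1}]$ we have
\begin{equation}\label{schur}
\Psi\,s_\lambda(\A)=s_\lambda(x)\,\Psi\qquad\text{and}\qquad
s_\lambda(\A)=\det\bigl[e_{\lambda_i^t-i+j}(\A)\bigr]_{1\leq i,j\leq\lambda_1}\;.
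\end{equation}
\end{corollary}

\begin{proof}
The determinants make sense by Corollary \ref{commute}. Every index $\lambda_i-i+j$ is at
most $k+n-1<\kappa$, so the term containing $t$ in (\ref{eh}) does not occur. Both claims
now follow from the classical identities \cite[I, (3.1), (3.4), (3.5)]{Macdonald}: the
Schur polynomial, defined by $s_\lambda(x)\Delta_0=\Delta_\lambda$, equals
$\det[h_{\lambda_i-i+j}(x)]$ and $\det[e_{\lambda^t_i-i+j}(x)]$.
\end{proof}

\begin{remark}
\textup{The second identity in (\ref{schur}) shows that the Schur polynomials of \cite{K}
and of \cite{KS} agree. In the same way (\ref{eh}) gives the $r\times r$ determinant
formulae $h_r(\A)=\det[e_{1-i+j}(\A)]$ and $e_r(\A)=\det[h_{1-i+j}(\A)]$ on $\cH_k$ for
$r<\kappa$. This bound is not stated in \cite[Cor 4.6]{K}, but it is needed: for $r=\kappa$
the two sides of the first formula differ by multiplication with the unit $t$. The fusion
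theorem involves only $r<\kappa$.}
\end{remark}

\section{The WZNW fusion ring}

It remains to compare (\ref{schur}) with the fusion product. We identify $\hla\in P_k^+$
with the dominant $\widehat{\mathfrak{sl}}(n)$-weight of level $k$ whose Dynkin labels are
the $m_i(\hla)$. The vacuum weight, denoted by $0$, is the partition $(k^n)$. For
$\alpha\in\R^n$ let $\alpha^\circ=\alpha-\frac{|\alpha|}{n}(1,\dots,1)$. Then $\hla^\circ$
is the finite part of $\hla$, and $\rho=\delta^\circ$ is the Weyl vector. With
$\iota=\sqrt{-1}$, the modular $\cS$-matrix of Kac and Peterson \cite{KacPeterson} is
\begin{equation}\label{modS}
\cS_{\hla\hsi}=C\sum_{w\in S_n}(-1)^{\ell(w)}
e^{-\frac{2\pi\iota}{\kappa}(\hsi^\circ+\rho,\;w(\hla^\circ+\rho))},\qquad
C=\frac{e^{\iota\pi n(n-1)/4}}{\sqrt{n\kappa^{n-1}}}\;.
\end{equation}
This matrix is unitary; see Proposition \ref{unitary}. The fusion ring is the free abelian
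group on $P_k^+$ with the product given by the Verlinde formula \cite{Verlinde},
\begin{equation}\label{Verlinde}
\hla\ast\hmu=\sum_{\hnu\in P_k^+}\cN^{(k),\hnu}_{\hla\hmu}\,\hnu,\qquad
\cN^{(k),\hnu}_{\hla\hmu}=\sum_{\hsi\in P_k^+}
\frac{\cS_{\hla\hsi}\cS_{\hmu\hsi}\bar{\cS}_{\hnu\hsi}}{\cS_{0\hsi}}\;.
\end{equation}

The elements of $\B$ can be evaluated at the points of the group
\[
G=\{x\in(\C^\times)^n:x_1^\kappa=\dots=x_n^\kappa,\ x_1\cdots x_n=1\}\;.
\]
For $\alpha\in\Z^n$ define $\xi(\alpha)\in G$ by
$\xi(\alpha)_j=\exp(-2\pi\iota\,\alpha_j^\circ/\kappa)$. Then
\begin{equation}\label{pairing}
\xi(\alpha)^\beta=e^{-\frac{2\pi\iota}{\kappa}(\alpha^\circ,\beta^\circ)}=\xi(\beta)^\alpha,
\qquad\alpha,\beta\in\Z^n\;.
\end{equation}
Put $y_{\hsi}=\xi(\hsi+\delta)$. Its coordinates are distinct, so the Vandermonde
determinant $\Delta_0$ does not vanish there. Moreover $\Delta_{(k^n)}=\Delta_0$ on $G$.
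By (\ref{pairing}), the definition (\ref{modS}) therefore says that
\begin{equation}\label{Salt}
\cS_{\hla\hsi}=C\,\Delta_{\hla}(y_{\hsi}),\qquad\text{and hence}\qquad
s_{\hla}(y_{\hsi})=\cS_{\hla\hsi}/\cS_{0\hsi}\;.
\end{equation}

\begin{theorem}[Korff and Stroppel \cite{KS}, Korff \cite{K}]\label{fusion}
For $z=1$ and all $\hla,\hmu,\hnu\in P_k^+$,
\[
\hla\ast\hmu=s_{\hla}(\A)\hmu,\qquad\text{that is,}\qquad
\cN^{(k),\hnu}_{\hla\hmu}=\langle\hnu,s_{\hla}(\A)\hmu\rangle\;.
\]
\end{theorem}

\begin{proof}
Write $s_{\hla}(\A)|\hmu\rangle=\sum_{\hnu\in P_k^+}c_{\hnu}(z)|\hnu\rangle$. Applying
$\Psi$ and using (\ref{schur}), we obtain in $\B$ the identity
\[
s_{\hla}(x)\,\Delta_{\hmu}=\sum_{\hnu\in P_k^+}c_{\hnu}(x_1\cdots x_n)\,\Delta_{\hnu}\;.
\]
Evaluate it at $y_{\hsi}$ and multiply by $C$. By (\ref{Salt}) the result is
\[
\frac{\cS_{\hla\hsi}\cS_{\hmu\hsi}}{\cS_{0\hsi}}
=\sum_{\hnu\in P_k^+}c_{\hnu}(1)\,\cS_{\hnu\hsi}\qquad\text{for all }\hsi\in P_k^+\;.
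\]
Since $\cS$ is unitary, the solution of this linear system is
$c_{\hnu}(1)=\cN^{(k),\hnu}_{\hla\hmu}$.
\end{proof}

We close by recovering the partition function of the vertex model on a cylinder with $n-1$
rows \cite[Cor 5.5]{K}.

\begin{corollary}[Partition function]
For $z=1$ and $\hmu,\hnu\in P_k^+$,
\[
\langle\hnu,Q(u_1)\cdots Q(u_{n-1})\hmu\rangle
=\sum_{\hla\in P_k^+}\cN^{(k),\hnu}_{\hla\hmu}\,s_\lambda(u_1,\dots,u_{n-1}),
\]
where $\lambda=\hla-(\hla_n,\dots,\hla_n)$.
\end{corollary}

\begin{proof}
The Cauchy identity \cite[I, (4.3)]{Macdonald} holds with any commuting elements in place
of the complete symmetric functions $h_1,h_2,\dots$, as these are algebraically
independent. So $Q(u_1)\cdots Q(u_{n-1})=\sum_\lambda s_\lambda(u)s_\lambda(\A)$, summed
over the partitions with fewer than $n$ parts. If $\lambda_1>k$, the first row of the
determinant $s_\lambda(\A)$ vanishes on $\cH_k$ by (\ref{degrees}). The other $\lambda$
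correspond to the $\hla\in P_k^+$, and $s_{\hla}(\A)=z^{\hla_n}s_\lambda(\A)$ on $\cH_k$ by
(\ref{schur}). Now apply Theorem \ref{fusion}.
\end{proof}

\appendix
\bigskip
\noindent{\Large\textbf{Appendix}}

\section{Unitarity of the modular $\cS$-matrix}

The following result is due to Kac and Peterson \cite{KacPeterson}. We give the usual
argument with characters, in the present notation.

\begin{proposition}\label{unitary}
The matrix (\ref{modS}) is unitary.
\end{proposition}

\begin{proof}
In $G$ the ratios $x_j/x_n$, $j<n$, are arbitrary $\kappa^{\text{th}}$ roots of unity, and
they leave $n$ choices for $x_n$. Thus $|G|=n\kappa^{n-1}=|C|^{-2}$.

Let $x\in G$ have distinct coordinates. We can write $x_j=\exp(-2\pi\iota p_j/\kappa)$ with
$|p|=0$, and this fixes $p$ modulo $\kappa\Gamma$. The differences $p_i-p_j$, $i\neq j$,
are integers not divisible by $\kappa$. The vectors in the alcove with sum zero and integer
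differences are the $(\hsi+\delta)^\circ$ with $\hsi\in P_k^+$, each occurring once. By
Lemma \ref{alcove}, therefore, $x=wy_{\hsi}$ for exactly one pair
$(w,\hsi)\in S_n\times P_k^+$.

Taking unit vectors for $\beta$ in (\ref{pairing}), we see that the character
$x\mapsto x^\alpha$ of $G$ determines $\xi(\alpha)$. The points
$\xi(w(\hla+\delta))=wy_{\hla}$ are distinct, and hence so are the characters
$x^{w(\hla+\delta)}$ with $w\in S_n$ and $\hla\in P_k^+$. Orthogonality of characters gives
\[
\sum_{x\in G}\Delta_{\hla}(x)\overline{\Delta_{\hmu}(x)}=n!\,|G|\,\delta_{\hla\hmu}\;.
\]
The summand is symmetric in the $x_j$ and vanishes when two of them coincide. So the left
hand side equals
\[
n!\sum_{\hsi\in P_k^+}\Delta_{\hla}(y_{\hsi})\overline{\Delta_{\hmu}(y_{\hsi})}
=n!\,|G|\sum_{\hsi\in P_k^+}\cS_{\hla\hsi}\bar{\cS}_{\hmu\hsi},
\]
by the first identity in (\ref{Salt}).
\end{proof}

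\begin{thebibliography}{99}

\bibitem{AP} H.~H. Andersen and J. Paradowski, Fusion categories arising from semisimple
Lie algebras, Comm. Math. Phys. \textbf{169} (1995) 563--588.

\bibitem{AS} H.~H. Andersen and C. Stroppel, Fusion rings for quantum groups, Algebr.
Represent. Theory \textbf{17} (2014) 1869--1888; arXiv:1212.5736.

\bibitem{Baxter} R.~J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics},
Academic Press, 1982.

\bibitem{BIK} N.~M. Bogoliubov, A.~G. Izergin and N.~A. Kitanine, Correlation functions for
a strongly correlated boson system, Nucl. Phys. B \textbf{516} (1998) 501--528.

\bibitem{DEZ} J.~F. van Diejen, E. Emsiz and I.~N. Zurri\'an, Affine Pieri rule for
periodic Macdonald spherical functions and fusion rings, arXiv:2305.01931.

\bibitem{Gatto} L. Gatto, Schubert calculus via Hasse-Schmidt derivations, Asian J. Math.
\textbf{9} (2005) 315--322; arXiv:math/0504293.

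\bibitem{Gepner} D. Gepner, Fusion rings and geometry, Comm. Math. Phys. \textbf{141}
(1991) 381--411.

\bibitem{GW} F.~M. Goodman and H. Wenzl, Littlewood-Richardson coefficients for Hecke
algebras at roots of unity, Adv. Math. \textbf{82} (1990) 244--265.

\bibitem{KacPeterson} V.~G. Kac and D.~H. Peterson, Infinite-dimensional Lie algebras,
theta functions and modular forms, Adv. Math. \textbf{53} (1984) 125--264.

\bibitem{K} C. Korff, Noncommutative Schur polynomials and the crystal limit of the
$U_q\widehat{\mathfrak{sl}}(2)$-vertex model, J. Phys. A \textbf{43} (2010) 434021;
arXiv:1006.4710.

\bibitem{KP} C. Korff and D. Palazzo, Cylindric symmetric functions and positivity,
arXiv:1804.05647.

\bibitem{KS} C. Korff and C. Stroppel, The $\widehat{\mathfrak{sl}}(n)_k$-WZNW fusion ring:
a combinatorial construction and a realisation as quotient of quantum cohomology, Adv.
Math. \textbf{225} (2010) 200--268; arXiv:0909.2347.

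\bibitem{KV} C. Korff and M. Vasilev, Equivariant quantum cohomology of Grassmannians via
the Clifford algebra, arXiv:2606.06352.

\bibitem{Macdonald} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd
ed., Oxford University Press, 1995.

\bibitem{Postnikov} A. Postnikov, Affine approach to quantum Schubert calculus, Duke Math.
J. \textbf{128} (2005) 473--509.

\bibitem{Verlinde} E. Verlinde, Fusion rules and modular transformations in 2D conformal
field theory, Nucl. Phys. B \textbf{300} (1988) 360--376.

\end{thebibliography}

\end{document}
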